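\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\MM{{\bf M}}
\newcommand\FF{{\mathcal F}}
\newcommand\Bo{B_{p,0}^{\alpha q}}
\newcommand\pf{\noindent{\bf Proof}\ \ }
\newcommand\qed{\hfill$\Box$\medskip}

\begin{document}
\title{A Short Proof of the Frame Characterization of\\ Besov Spaces on Compact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Geller and Mayeli that their nearly tight frames characterize the Besov spaces on a compact Riemannian manifold, for all indices. The proof rests on one averaging inequality and one kernel estimate, and it requires fewer hypotheses.
\end{abstract}

\section{Introduction}

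In \cite{GM}, Geller and Mayeli described the Besov spaces $B_p^{\alpha q}$ on a compact Riemannian manifold, for $\alpha\in\RR$ and $0<p,q\le\infty$, in terms of the nearly tight frames of \cite{GM2}. The purpose of this article is to prove their results by a much shorter argument.

We start by recalling the frames. Let $\MM$ be a smooth compact connected Riemannian manifold of dimension $n$, without boundary, with distance $d$, measure $\mu$ and Laplace--Beltrami operator $\Delta\ge0$. (Connectedness is implicit in \cite{GM}. Orientation will play no role.) For real $l>0$, let $\FF_l$ consist of the $g\in C^\infty((0,\infty))$ such that
\[
|\lambda^m g^{(m)}(\lambda)|\le C_{m,L}\min(\lambda^l,\lambda^{-L})\qquad\mbox{for all } m,L\ge0,
\]
and put $g(0)=0$. This class contains the functions $\lambda^lf_0(\lambda)$, $f_0\in{\cal S}(\RR^+)$, which are the ones used in \cite{GM}. Fix $a>1$, and let $f\in\FF_l$ satisfy Daubechies' condition: the function
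\begin{equation}\label{daub}
H(\lambda)=\sum_{j\in\ZZ}|f(a^{2j}\lambda)|^2\quad\mbox{is bounded above and away from $0$ on }(0,\infty).
\end{equation}
Let $0<b<1$. For each $j\in\ZZ$, partition $\MM$ into finitely many measurable sets $E_{j,k}$ with
\begin{equation}\label{diam}
{\rm diam}\,E_{j,k}\le ba^j,
\end{equation}
and choose points $x_{j,k}\in E_{j,k}$. If $K_t$ is the kernel of $f(t^2\Delta)$, the (unnormalized) frame elements are $\varphi_{j,k}(y)=\overline{K_{a^j}(x_{j,k},y)}$. In one place we shall also need, for some $c_0,\delta_0,{\cal C}>0$,
\begin{equation}\label{meas}
\mu(E_{j,k})\ge c_0(ba^j)^n\ \mbox{ if } ba^j<\delta_0,\qquad
\mu(E_{j,k})\ge{\cal C}\ \mbox{ if } ba^j\ge\delta_0 .
\end{equation}

Fix $\alpha,p,q$, and let $\Bo$ be the space of $F\in B_p^{\alpha q}(\MM)$ with $F1=0$. Put
\[
\rho=\min(p,1),\qquad \theta=n(1/\rho-1),\qquad
\|r\|_{\rm seq}=\Big(\sum_{j}a^{-j\alpha q}\Big[\sum_k\mu(E_{j,k})|r_{j,k}|^p\Big]^{q/p}\Big)^{1/q},
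\]
with suprema if $p$ or $q$ is infinite. The two main results are stated in full as Theorems \ref{main1} and \ref{main2}. They say that, for small $b$:
\begin{itemize}
\item[(I)] If $2l>\alpha$, then among distributions of order at most $M_0$ with $F1=0$, the elements of $\Bo$ are those with $\|\{\langle F,\varphi_{j,k}\rangle\}\|_{\rm seq}<\infty$, and this is an equivalent quasi-norm.
\item[(II)] If $2l>\theta-\alpha$, and if (\ref{meas}) holds when $p<1$, then every $F\in\Bo$ has an expansion $\sum_{j,k}\mu(E_{j,k})r_{j,k}\varphi_{j,k}$, and $\inf\|r\|_{\rm seq}$ is an equivalent quasi-norm.
\end{itemize}
These contain Theorems 3.8 and 3.9 of \cite{GM} (we use the arXiv numbering). There $l$ is an integer, both inequalities on $l$ are assumed throughout, and (I) also requires lower bounds on $\mu(E_{j,k})$. Our constants in (I) are moreover independent of $b$ even when $p<1$. The invertibility of the frame operator, which is Theorem 3.7 of \cite{GM}, is recovered in Theorem \ref{frameop}.

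Apart from textbook facts, our only tool is the Littlewood--Paley description of $B_p^{\alpha q}(\MM)$ by Seeger and Sogge \cite{SS}, which \cite{GM} uses as well. We use no lemma of \cite{GM}. We also do without the Euclidean atomic decomposition, the $T(1)$ theorem and the pseudodifferential calculus on which that paper relies. Three changes make this possible.

\medskip\noindent
1. We multiply two spectral multipliers {\em before} estimating a kernel. The product is a compactly supported multiplier times a small number, so no substitute for vanishing moments is needed. A single estimate (Lemma \ref{two}) then handles analysis and synthesis, at both fine and coarse scales.

\medskip\noindent
2. We regard the discretization error at each scale as one distribution, of size $O(b)$ on $C^1$ functions (Lemma \ref{samp}). The sum over $k$ is thus taken before any $p$th power, and no regrouping of the $E_{j,k}$ is needed. The difficulty of $p<1$ is confined to Lemma \ref{avg}.

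\medskip\noindent
3. We prove (I) by absorbing an error term in a truncated quasi-norm, without inverting any operator.

\medskip
Two points in \cite{GM} call for comment. First, the series there are said to converge in $B_p^{\alpha q}$ for all $q$. For $q=\infty$ this is false in general, as the remark at the end shows. {\em When $q=\infty$, convergence in $\Bo$ will therefore mean convergence in $B_p^{\alpha'\infty}$ for every $\alpha'<\alpha$.} The quasi-norm estimates are unaffected. Second, the proof of Theorem 3.8 there applies Theorem 3.7 with a smoothness index below $-n-M_0$, which needs a larger $l$ than is assumed. Our proof avoids this step.

\subsection{Historical Comments}

The proof in \cite{GM} follows Frazier and Jawerth \cite{FJ}. Frames built from compactly supported multipliers were treated on the sphere in \cite{NPW}, on homogeneous manifolds in \cite{GP}, and on Dirichlet spaces in \cite{CKP,KP}; see \cite{WZ} for recent nearly tight systems of this kind. A general theory of molecules and almost diagonal matrices for such spaces is given in \cite{GKKP}. Here $f$ need not have compact support, and no matrices indexed by $(j,k)$ occur.

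The individual devices below are known. The maximal function is Peetre's \cite{Pe}. Splitting off a power $1-p$ of it, as in Lemma \ref{avg}, is the technique of Str\"omberg and Torchinsky \cite{ST}. It was applied to Besov spaces by Bui, Paluszy\'nski and Taibleson \cite{BPT} and by Rychkov \cite{Ry}, together with a compactly supported dual function like the one in Lemma \ref{dual}. Versions for functions of an operator, without sampling, appear in \cite{BBD,HH}. Lemma \ref{ker} is a standard application of the method of Cheeger, Gromov and Taylor \cite{CGT}; compare \cite{GM1,KP}.

Discretization by an oscillation estimate and a Neumann series is due to Feichtinger and Gr\"ochenig \cite{FG}, and was extended to quasi-Banach spaces by Rauhut \cite{Ra}. The closest precedent we know for our treatment of (II) is the work of F\"uhr and Mayeli \cite{FM} on stratified groups, where $1\le p,q<\infty$. Our contribution is an arrangement of these ideas that gives the whole theorem from a few short estimates.

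\section{Averaging and Sampling}

Constants $C$ may depend on $\MM,a,\alpha,p,q$ and on the multipliers and exponents that have been fixed. They never depend on $b$, the $E_{j,k}$, the $x_{j,k}$, or the scales $s,t$. The symbol $\|\cdot\|_\infty$ denotes the supremum.

Let $\{e_i\}$ be a real orthonormal basis of eigenfunctions of $\Delta$, with eigenvalues $0=\lambda_0<\lambda_1\le\cdots$. For $g\in\FF_l$ we write $g_t=g(t^2\Delta)$. This operator acts on distributions, and has the smooth symmetric kernel $\sum_ig(t^2\lambda_i)e_i(x)e_i(y)$. Fix an integer $N>n/\rho$, and set
\[
V_t=\min(t,1)^n,\qquad w_t(x,y)=(1+d(x,y)/t)^{-N}.
\]
We shall use three standard facts.
\begin{itemize}
\item We have $C^{-1}V_t\le\mu(B(x,t))\le CV_t$. Summing over dyadic annuli gives
\begin{equation}\label{vol}
\int w_t(x,y)\,d\mu(y)\le\int w_t(x,y)^\rho\,d\mu(y)\le CV_t .
\end{equation}
\item For $T\ge1$ and $m=0,1,2,\ldots$,
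\begin{equation}\label{eig}
\sum_{\lambda_i\le T^2}|\nabla^me_i(x)|^2\le C_mT^{n+2m}.
\end{equation}
This is the dual form of the bound $\|u\|_{C^m}\le CT^{m+n/2}\|u\|_2$ on the span of these $e_i$. That bound follows from the Sobolev inequality $\|u\|_{C^m}\le CT^{m+n/2}(\|u\|_2+T^{-2k}\|\Delta^ku\|_2)$, valid for $2k>m+n/2$.
\item The kernel of $\cos(\eta\sqrt\Delta)$ is supported in $\{d(x,y)\le|\eta|\}$ (finite propagation speed).
\end{itemize}

For bounded measurable $v$ and smooth $u$, define
\begin{gather*}
A_tv(x)=\frac1{V_t}\int w_t(x,y)|v(y)|\,d\mu(y),\qquad
P_tv(x)=\sup_y\,w_t(x,y)|v(y)|,\\
D_tu=P_t(|u|+t|\nabla u|).
\end{gather*}
The triangle inequality gives
\begin{equation}\label{peetre}
w_t(x,y)w_t(y,z)\le w_t(x,z),\quad\mbox{and hence}\quad P_tA_tv=A_tv,\quad P_tD_tu=D_tu .
\end{equation}
It is also clear that
\begin{equation}\label{mono}
A_sv\le(t/s)^nA_tv\qquad\mbox{if } s\le t.
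\end{equation}

Our first lemma replaces Young's inequality when $p<1$.

\begin{lemma}\label{avg}
Let $v$ be bounded and measurable, and let $s,t,\Lambda>0$.\\
$(a)$ $\|A_tv\|_p\le C\|P_tv\|_p^{1-\rho}\|v\|_p^\rho$.\\
$(b)$ If $p\ge1$, or if $|v|\le\Lambda A_sv$ everywhere, then
\[
\|A_tv\|_p\le C\Lambda^{1/\rho-1}\max\{(t/s)^\theta,(s/t)^n\}\,\|v\|_p .
\]
\end{lemma}
\pf If $p\ge1$, both parts follow from Schur's test and (\ref{vol}). Let $p<1$, and put $h(x)=V_t^{-1}\int w_t(x,y)^p|v(y)|^p\,d\mu(y)$. Then $A_tv\le(P_tv)^{1-p}h$, and $\int h\le C\|v\|_p^p$ by (\ref{vol}). H\"older's inequality gives
\[
\int(A_tv)^p\le\Big(\int(P_tv)^p\Big)^{1-p}\Big(\int h\Big)^p,
\]
which proves (a).

For (b), first let $t\ge s$. By (\ref{mono}) and (\ref{peetre}), $P_tv\le\Lambda(t/s)^nA_tv$. Insert this in (a), and cancel the finite factor $\|A_tv\|_p^{1-p}$. The case $t<s$ follows from the case $t=s$ and (\ref{mono}). \qed

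\begin{lemma}\label{ker}
Let $h$ range over a family in $C_c^\infty((0,\infty))$ whose supports lie in one compact set and whose derivatives of each order are uniformly bounded. Then, for all $t>0$, the kernel $K$ of $h_t$ satisfies
\[
|K(x,y)|+t|\nabla_xK(x,y)|\le CV_t^{-1}w_t(x,y).
\]
In particular $|h_tv|\le CA_tv$.
\end{lemma}
\pf Since $\lambda_1>0$, there is a $t_0$ such that $h_t=0$ for $t>t_0$. So let $t\le t_0$. Fix $x,y$, and put $R=d(x,y)/t$ and $\Phi(\xi)=h(\xi^2)$. If $R\le1$, let $\Theta=\Phi$. If $R>1$, define $\Theta$ by $\widehat\Theta(\eta)=(1-\chi(\eta/R))\widehat\Phi(\eta)$. Here $\chi$ is a fixed smooth even function, equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. In this second case the kernel of
\[
(\Phi-\Theta)(t\sqrt\Delta)=\frac1{2\pi}\int\chi(\eta/R)\widehat\Phi(\eta)\cos(\eta t\sqrt\Delta)\,d\eta
\]
is supported in $\{d\le Rt/2\}$. In both cases, then, $K$ agrees near $(x,y)$ with the kernel $\sum_i\Theta(t\sqrt{\lambda_i})\,e_i\otimes e_i$.

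The functions $\widehat\Phi$ form a bounded set in ${\cal S}(\RR)$, so $|\Theta(\xi)|\le C(1+R)^{-N}(1+|\xi|)^{-n-2}$. Group the terms according to the least integer $m\ge0$ with $t\sqrt{\lambda_i}\le2^m$. By Cauchy--Schwarz and (\ref{eig}),
\[
|K|+t|\nabla_xK|\le C(1+R)^{-N}\sum_{m\ge0}2^{-m(n+2)}\,2^m(2^m/t)^n\le Ct^{-n}(1+R)^{-N}.
\]
Finally, $t^{-n}\le V_t^{-1}$. \qed

Fix from now on a real $\psi\in C_c^\infty((1/4,16))$ with $\sum_{\nu\in\ZZ}\psi(4^\nu\lambda)^2=1$ for $\lambda>0$. Choose $h\in C_c^\infty((0,\infty))$ equal to $1$ on its support. For any distribution $F$ we have $|\psi_tF|=|h_t\psi_tF|\le CA_t\psi_tF$, so Lemma \ref{avg}(b) gives
\begin{equation}\label{pp}
\|A_t\psi_tF\|_p\le C\|\psi_tF\|_p .
\end{equation}

We say that a distribution $G$ is {\em dominated at scale $s$} by a bounded measurable function $v\ge0$ if
\[
|G(\zeta)|\le\int v\,D_s\zeta\,d\mu\qquad\mbox{for all }\zeta\in C^\infty(\MM).
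\]

\begin{lemma}\label{two}
Let $g\in\FF_l$ and $L>0$, and put $\omega(\tau)=\min(\tau^{2l},\tau^{-L})$. For all $s,t>0$:\\
$(a)$ $D_s(g_s\psi_tv)\le C\omega(s/t)A_tv$ for every bounded measurable $v$.\\
$(b)$ $|\psi_tg_sG|\le C\omega(s/t)A_tv$ if $G$ is dominated by $v$ at scale $s$.
\end{lemma}
\pf Put $\tau=s/t$. Then $g_s\psi_t=h_t$, where $h(\lambda)=g(\tau^2\lambda)\psi(\lambda)$. By the definition of $\FF_l$, the functions $(1+\tau)^{N+1}\omega(\tau)^{-1}h$, $\tau>0$, form a family as in Lemma \ref{ker}. So the kernel $K$ of $g_s\psi_t$ satisfies
\[
|K(z,y)|+s|\nabla_zK(z,y)|\le C\omega(\tau)(1+\tau)^{-N}V_t^{-1}w_t(z,y).
\]
Multiply by $w_s(x,z)\le(1+\tau)^Nw_t(x,z)$, use (\ref{peetre}), and take the supremum over $z$:
\[
D_s[K(\cdot,y)](x)\le C\omega(\tau)V_t^{-1}w_t(x,y).
\]
Integrating against $|v(y)|$ gives (a). Since $\psi_tg_sG(y)=G(K(\cdot,y))$, integrating against $v(x)$ gives (b). \qed

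We turn to sampling. For $s=a^j$, let $\pi_s:\MM\to\MM$ send each $E_{j,k}$ to $x_{j,k}$. For a sequence $r$, let $r_s$ be the step function equal to $r_{j,k}$ on $E_{j,k}$. Put
\[
\sigma_s=\sum_k\mu(E_{j,k})\delta_{x_{j,k}},\qquad\mbox{so that}\qquad \int u\,d\sigma_s=\int u\circ\pi_s\,d\mu .
\]

\begin{lemma}\label{samp}
Assume $(\ref{diam})$. Let $s=a^j$, and let $u$ be smooth.\\
$(a)$ $|u\circ\pi_s|\le2^ND_su$ and $|u\circ\pi_s-u|\le2^NbD_su$.\\
$(b)$ At scale $s$, the measures $u\mu$, $u(\sigma_s-\mu)$ and $r_s\sigma_s$ are dominated by $D_su$, $2\cdot4^NbD_su$ and $2^N|r_s|$ respectively.\\
$(c)$ $D_su\le CA_sD_su$. If $(\ref{meas})$ holds, then also $|r_s|\le2^N\kappa^{-1}A_sr_s$, where $\kappa=\min(c_0b^n,{\cal C})$.
\end{lemma}
\pf A minimizing geodesic from $x$ to $\pi_sx$ has length at most $bs\le s$. Along it, $|u|+s|\nabla u|\le2^ND_su(x)$. This proves (a).

In (b), the first claim is trivial. The third follows from (a), applied to the test function $\zeta$. For the second, apply (a) to both $u$ and $\zeta$ in the identity
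\[
\int u\zeta\,d(\sigma_s-\mu)=\int\big[(u\circ\pi_s)(\zeta\circ\pi_s-\zeta)+(u\circ\pi_s-u)\zeta\big]\,d\mu .
\]

For (c), note that $D_su\ge2^{-N}D_su(x)$ on $B(x,s)$, by (\ref{peetre}), and that this ball has measure at least $V_s/C$. Likewise, $r_s$ is constant on the set $E_{j,k}$ containing $x$, and this set has measure at least $\kappa V_s$. On both sets $w_s(x,\cdot)\ge2^{-N}$. \qed

\section{Besov Spaces}

From here on, $s$ runs through $\{a^j:j\in\ZZ\}$, $t$ runs through $\{2^\nu:\nu\in\ZZ\}$, and (\ref{diam}) is assumed. We begin with a familiar fact about sequences.

\begin{proposition}\label{seq}
Let $\epsilon>0$ and $\Gamma(s,t)=\min(s/t,t/s)^\epsilon$. If nonnegative sequences satisfy $y_s^\rho\le\sum_t\Gamma(s,t)^\rho x_t^\rho$ for all $s$, then $\|y\|_{\ell^q}\le C\|x\|_{\ell^q}$. The same holds with the roles of $s$ and $t$ exchanged.
\end{proposition}
\pf Every positive power of $\Gamma$ has bounded row and column sums. Hence $y_s\le C\sup_t\Gamma(s,t)^{1/2}x_t$, which settles the case $q=\infty$. If $q<\infty$, it gives $y_s^q\le C\sum_t\Gamma(s,t)^{q/2}x_t^q$, and we sum over $s$. \qed

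For a family of functions $u_s$ and a positive weight $W$, write
\[
[u_s]_W=\big\|\{W(s)\|u_s\|_p\}_s\big\|_{\ell^q},
\]
and similarly for families indexed by $t$. We omit the subscript when $W(s)=s^{-\alpha}$. In this notation $\|r\|_{\rm seq}=[r_s]$.

The space $B_p^{\alpha q}(\MM)$ is defined from $B_p^{\alpha q}(\RR^n)$ by charts and a partition of unity. It is complete, and it embeds continuously in the distributions and in $B_p^{\alpha'q'}(\MM)$ for $\alpha'<\alpha$ \cite{Tr}. The theorem of Seeger and Sogge \cite{SS} says the following.
\begin{quote}
{\em For $\alpha\in\RR$ and $0<p,q\le\infty$, a distribution $F$ with $F1=0$ lies in $B_p^{\alpha q}(\MM)$ if and only if $\|F\|:=[\psi_tF]$ is finite, and $\|F\|$ is equivalent to the usual quasi-norm.}
\end{quote}
(The terms with $t>1$ are usually merged into one. This makes no difference, since they involve only finitely many eigenfunctions.) We use $\|F\|$ as the quasi-norm on $\Bo$. Its $\min(\rho,q)$th power is subadditive. So if an operator on $\Bo$ differs from the identity by at most $1/2$ in norm, the Neumann series gives it an inverse of norm at most $C$.

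The next two lemmas are the analysis and synthesis estimates.

\begin{lemma}\label{ana}
Let $g\in\FF_l$ with $2l>\alpha$, and let $\beta\ge0$. Suppose that $W$ satisfies
\begin{equation}\label{wt}
W(\xi)\le W(\eta)\,(\xi/\eta)^{-\alpha}\max(1,\xi/\eta)^\beta\qquad\mbox{for all }\xi,\eta>0.
\end{equation}
Then $[D_sg_sF]_W\le C[\psi_tF]_W$ for every distribution $F$, where $C$ depends on $W$ only through $\beta$. In particular, $[D_sg_sF]\le C\|F\|$ for $F\in\Bo$.
\end{lemma}
\pf Since $g(0)=0$, we have $g_sF=\sum_tg_s\psi_t(\psi_tF)$, with convergence in $C^\infty(\MM)$. Lemma \ref{two}(a) and (\ref{pp}) give
\[
\|D_sg_sF\|_p^\rho\le C\sum_t\omega(s/t)^\rho\|\psi_tF\|_p^\rho .
\]
Take $L=|\alpha|+\beta+1$, and write $\tau=s/t$. Then $W(s)\omega(\tau)\le W(t)\min(\tau^{2l-\alpha},\tau^{-1})$, so Proposition \ref{seq} applies. \qed

\begin{lemma}\label{syn}
Let $g\in\FF_l$ with $2l>\theta-\alpha$, and let $\Lambda>0$. For each $s$, let $G_s$ be dominated by $v_s$ at scale $s$. If $p<1$, assume that $v_s\le\Lambda A_sv_s$. If $[v_s]<\infty$, then $\sum_sg_sG_s$ converges in $\Bo$, and
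\[
\Big\|\sum_sg_sG_s\Big\|\le C\Lambda^{1/\rho-1}[v_s].
\]
\end{lemma}
\pf Take $L=|\alpha|+n+1$, and write $\tau=s/t$. Lemmas \ref{two}(b) and \ref{avg}(b) give
\[
t^{-\alpha}\|\psi_tg_sG_s\|_p\le C\Lambda^{1/\rho-1}\min(\tau^{2l+\alpha-\theta},\tau^{-1})\,s^{-\alpha}\|v_s\|_p .
\]
By Proposition \ref{seq}, the asserted inequality holds for finite sums. If $q<\infty$, it shows that the partial sums are Cauchy, and the lemma follows.

If $q=\infty$, take any $\epsilon>0$ with $2l>\theta-\alpha+\epsilon$. Apply the case $q=1$, with smoothness $\alpha-\epsilon$ for the terms $s\le1$ and $\alpha+\epsilon$ for the terms $s>1$. The series then converges in $B_p^{\alpha-\epsilon,1}$, which gives convergence in the sense fixed in the introduction. For each $t$, the images of the partial sums under $\psi_t$ converge uniformly, so the inequality passes to the limit. \qed

Note that $\langle F,\varphi_{j,k}\rangle=(f_sF)(x_{j,k})$ and $\varphi_{j,k}=\overline f_s\delta_{x_{j,k}}$, where $s=a^j$. For a second multiplier $g$, define
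\[
Q_gF=\sum_s\overline f_sg_sF,\qquad
S_gF=\sum_s\overline f_s\big((g_sF)\sigma_s\big)=\sum_j\sum_k\mu(E_{j,k})\,(g_{a^j}F)(x_{j,k})\,\varphi_{j,k}.
\]
Thus $S=S_f$ is the frame operator of \cite{GM}.

\begin{proposition}\label{quad}
Let $f\in\FF_l$ and $g\in\FF_{l'}$, with $2l>\theta-\alpha$ and $2l'>\alpha$. For $F\in\Bo$, both series converge in $\Bo$, and
\[
\|Q_gF\|\le C\|F\|,\qquad\|S_gF-Q_gF\|\le Cb\|F\|.
\]
\end{proposition}
\pf Put $u_s=g_sF$, so that $[D_su_s]\le C\|F\|$ by Lemma \ref{ana}. Apply Lemma \ref{syn} with the multiplier $\overline f$, first to $G_s=u_s\mu$ and then to $G_s=u_s(\sigma_s-\mu)$. By Lemma \ref{samp}(b) and (c), we may take $v_s=D_su_s$ and $v_s=CbD_su_s$ respectively, with $\Lambda=C$. \qed

Daubechies' condition enters through the following lemma.

\begin{lemma}\label{dual}
If $f\in\FF_l$ satisfies $(\ref{daub})$, there is $\tilde f\in C_c^\infty((0,\infty))$ with $\sum_j(\tilde ff)(a^{2j}\lambda)=1$ for all $\lambda>0$.
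\end{lemma}
\pf By compactness, there is a $J$ with $\sum_{|j|\le J}|f(a^{2j}\lambda)|^2>0$ on $[1,a^2]$. Choose $\chi\ge0$ in $C_c^\infty((0,\infty))$, equal to $1$ on $[a^{-2J},a^{2J+2}]$. Then $H_0(\lambda)=\sum_j(\chi|f|^2)(a^{2j}\lambda)$ is smooth, positive and invariant under $\lambda\mapsto a^2\lambda$. Take $\tilde f=\chi\overline f/H_0$. \qed

Observe that $C_c^\infty((0,\infty))\subseteq\FF_{l'}$ for every $l'$. Observe also that $Q_g$ multiplies the coefficient of $e_i$, $i\ge1$, by $\sum_j(\overline fg)(a^{2j}\lambda_i)$.

\begin{theorem}\label{frameop}
Let $f\in\FF_l$ satisfy $(\ref{daub})$, with $2l>\max(\theta-\alpha,\alpha)$. There are $C>0$ and $0<b_0<1$ such that, if $0<b<b_0$ and $(\ref{diam})$ holds, then $S$ is bounded and invertible on $\Bo$, with $\|S\|,\|S^{-1}\|\le C$.
\end{theorem}
\pf The function $H$ is smooth, positive and invariant under $\lambda\mapsto a^2\lambda$. So $g=\overline{\tilde f}/H$ lies in $C_c^\infty((0,\infty))$, and $Q_g$ is the inverse of $Q_f$. By Proposition \ref{quad}, both are bounded, and $\|Q_gS-I\|\le Cb$. For small $b$, therefore, $Q_gS$ is invertible with uniform bounds, and so is $S=Q_f(Q_gS)$. \qed

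We come now to the main theorems.

\begin{theorem}\label{main1}
Let $f\in\FF_l$ satisfy $(\ref{daub})$, with $2l>\alpha$, and let $M_0>0$. There are $C_1,C_2>0$ and $0<b_0<1$ with the following property. Suppose that $0<b<b_0$ and that $(\ref{diam})$ holds. Let $F$ be a distribution of order at most $M_0$ with $F1=0$. Then $F\in\Bo$ if and only if $\|\{\langle F,\varphi_{j,k}\rangle\}\|_{\rm seq}<\infty$, and
\[
\|F\|/C_2\le\|\{\langle F,\varphi_{j,k}\rangle\}\|_{\rm seq}\le C_1\|F\|.
\]
\end{theorem}
\pf Put $u_s=f_sF$. The middle expression is $Z=[u_s\circ\pi_s]$. By Lemmas \ref{samp}(a) and \ref{ana}, $Z\le2^N[D_su_s]\le C_1\|F\|$.

For the converse, let $\beta=|\alpha|+n+M_0+1$, and for $0<\epsilon<1$ put
\[
W(\xi)=\xi^{-\alpha}\min(1,\xi/\epsilon)^\beta,\qquad X=[\psi_tF]_W .
\]
This weight satisfies (\ref{wt}), so Lemma \ref{ana} gives $[D_su_s]_W\le CX$, with $C$ independent of $\epsilon$. Moreover $X$ is finite. Indeed, $\psi_tF=0$ for large $t$. For $t\le1$, (\ref{eig}) and Cauchy--Schwarz bound the derivatives of order at most $M_0$ of the kernel of $\psi_t$ by $Ct^{-n-M_0}$. Hence $W(t)\|\psi_tF\|_p=O(t)$ as $t\to0$.

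By Lemma \ref{dual}, $\psi_tF=\sum_s\psi_t\tilde f_su_s$. Only terms with $C^{-1}\le s/t\le C$ occur in this sum. For these terms $W(t)\le CW(s)$, and $|\psi_t\tilde f_su_s|\le CA_su_s$ by Lemma \ref{ker}, applied to $h(\lambda)=\psi(t^2s^{-2}\lambda)\tilde f(\lambda)$. Proposition \ref{seq}, Lemma \ref{avg}(a) and H\"older's inequality for sequences now give
\[
X\le C[A_su_s]_W\le C[D_su_s]_W^{1-\rho}\,[u_s]_W^\rho\le CX^{1-\rho}[u_s]_W^\rho .
\]
Since $X$ is finite, $X\le C[u_s]_W$. By Lemma \ref{samp}(a), $|u_s|\le|u_s\circ\pi_s|+2^NbD_su_s$. As $W(s)\le s^{-\alpha}$, we conclude that
\[
X\le C'Z+C'bX,
\]
where $C'\ge1$ is independent of $\epsilon$, $b$ and $F$. Take $b_0=1/(2C')$. Then $X\le2C'Z$, and letting $\epsilon\to0$ gives $\|F\|\le2C'Z$ by monotone convergence. \qed

\begin{theorem}\label{main2}
Let $f\in\FF_l$ satisfy $(\ref{daub})$, with $2l>\theta-\alpha$. There are $C,C_1>0$ and $0<b_0<1$ with the following property. Suppose that $0<b<b_0$ and that $(\ref{diam})$ holds. If $p<1$, suppose that $(\ref{meas})$ holds as well. Then every $F\in\Bo$ can be written as
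\begin{equation}\label{exp}
F=\sum_j\sum_k\mu(E_{j,k})\,r_{j,k}\,\varphi_{j,k},
\end{equation}
with $\|r\|_{\rm seq}<\infty$ and convergence in $\Bo$. Furthermore,
\[
\|F\|/C_2\le\inf\{\|r\|_{\rm seq}:(\ref{exp})\mbox{ holds}\}\le C_1\|F\|,
\]
where $C_2=C$ if $p\ge1$, and $C_2=C\min(c_0b^n,{\cal C})^{1-1/p}$ if $p<1$.
\end{theorem}
\pf The series in (\ref{exp}) is $\sum_s\overline f_s(r_s\sigma_s)$. By Lemma \ref{samp}(b) and (c), Lemma \ref{syn} applies to it with $v_s=2^N|r_s|$, and with $\Lambda=2^N/\kappa$ if $p<1$. So the series converges whenever $\|r\|_{\rm seq}<\infty$, and its sum has quasi-norm at most $C_2\|r\|_{\rm seq}$. This proves the first inequality.

Now take $g=\overline{\tilde f}$. Then $Q_g=I$ on $\Bo$, so $\|S_g-I\|\le Cb$ by Proposition \ref{quad}. For small $b$, it follows that $S_g$ is invertible, with $\|S_g^{-1}\|\le C$. Put $G=S_g^{-1}F$. The identity $F=S_gG$ is (\ref{exp}), with $r_{j,k}=(g_{a^j}G)(x_{j,k})$. By Lemmas \ref{samp}(a) and \ref{ana},
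\[
\|r\|_{\rm seq}\le2^N[D_sg_sG]\le C\|G\|\le C_1\|F\|,
\]
which proves the second inequality. \qed

\noindent{\bf Remark}\ \ When $q=\infty$, the series (\ref{exp}) cannot in general converge in the quasi-norm of $B_p^{\alpha\infty}$. Its partial sums are smooth, and every $F$ in the closure of the smooth functions satisfies $t^{-\alpha}\|\psi_tF\|_p\to0$ as $t\to0$. Choose positive eigenvalues $\lambda_{i_1},\lambda_{i_2},\ldots$, each at least $64$ times the preceding one, and let
\[
F=\sum_m\lambda_{i_m}^{-\alpha/2}\,e_{i_m}/\|e_{i_m}\|_p .
\]
The coefficients grow at most polynomially in $\lambda_{i_m}$, by (\ref{eig}) and H\"older's inequality, so $F$ is a distribution. Each $\psi_t$ sees at most one term. Hence $t^{-\alpha}\|\psi_tF\|_p$ is bounded but does not tend to $0$. Thus $F$ lies in $B_{p,0}^{\alpha\infty}$, and is not a limit of smooth functions in that space.

\end{document}
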